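\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbK}{\mathbb K}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bH}{\mathbf H}
\newcommand{\bK}{\mathbf K}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\Sym}{Sym}
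\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Deformations from Poisson algebras]{Every commutative Poisson algebra comes from a deformation of a noncommutative algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mikhailov and Vanhaecke attach to a formal deformation of an associative algebra $\cA$ a commutative Poisson algebra $\Pi(\cA)$, which has the center $Z(\cA)$ as a Poisson quotient and acts on $\cA$ by Hamiltonian derivations. We prove a converse in characteristic zero. Every commutative Poisson algebra is the center of an algebra with a formal deformation in which Dirac's rule $f\star g-g\star f=\nu\{f,g\}$ holds exactly. No smoothness or finiteness is assumed, so the result covers Poisson algebras that have no deformation quantisation. Every Poisson module embeds in a module obtained from such a deformation. Every Hamiltonian hierarchy on an algebra that is projective over the Poisson algebra is the restriction of the limit of a commuting Heisenberg hierarchy, and an example shows that this fails without projectivity.
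\end{abstract}

\maketitle

\section{Introduction}

According to Dirac \cite{Dirac}, the Poisson bracket of two classical observables is the leading term of the commutator of their quantum counterparts. In algebraic language, a formal deformation $\star$ of a commutative algebra $\cP$ defines a Poisson bracket on $\cP$ by
\begin{equation}\label{eq:limit}
  f\star g-g\star f=\nu\{f,g\}+O(\nu^2)\;.
\end{equation}
A Poisson algebra which is obtained in this way is called \emph{quantisable}. By Kontsevich's theorem \cite{K} and its algebraic version \cite{Y}, the functions on a Poisson manifold or on a smooth affine Poisson variety form a quantisable algebra.

This correspondence has two classical defects. First, the remainder in \eqref{eq:limit} cannot be removed, even for polynomials on the symplectic plane \cite{Gr}. Second, singular Poisson algebras need not be quantisable. Mathieu's example \cite{M} is
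\begin{equation}\label{eq:mathieu}
  \cP=\bbC\oplus\fl\;,\qquad xy=0\;,\quad\{x,y\}=[x,y]\qquad(x,y\in\fl)\;,
\end{equation}
where $\fl$ is a simple Lie algebra which is not of type $A$.

Poisson brackets also come from deformations of algebras $\cA$ which are not commutative. Hayashi \cite{H} observed that \eqref{eq:limit} then defines a bracket on the center $Z(\cA)$, and De Concini, Kac and Procesi \cite{DKP} used it to study quantum groups at roots of unity. The way in which the center acts on $\cA$ was axiomatised by Reshetikhin, Voronov and Weinstein \cite{RVW} (Poisson fibred algebras) and by Brown and Gordon \cite{BG} (Poisson orders). Brackets of higher order in $\nu$ are treated in \cite{WWY}. Mikhailov and Vanhaecke \cite{MV} showed that $\Pi(\cA)=Z(\cA)\times(\cA/Z(\cA))$ is a commutative Poisson algebra, that $\cA$ is a Poisson module over it, and that limits of Heisenberg derivations are Hamiltonian. Their structure underlies the hybrid integrable systems of Liashyk, Reshetikhin and Sechin \cite{LRS}. In these works one passes from the deformation to the Poisson structure. To our knowledge, it has not been determined which Poisson algebras, modules and Hamiltonian systems can be reached.

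The purpose of this paper is to go in the opposite direction. Our main result (Theorem \ref{thm:main}) is that for \emph{every} commutative Poisson algebra $\cP$ over a field of characteristic zero there is an algebra $\cA$, with a formal deformation $\star$, such that
\begin{equation}\label{eq:main}
  Z(\cA)=\cP\qquad\text{and}\qquad f\star g-g\star f=\nu\{f,g\}\quad\text{for all }f,g\in\cP\;.
\end{equation}
Thus both defects disappear when $\cA$ is allowed to be noncommutative. It follows that every Poisson algebra is the quotient of a quantisable one, namely $\Pi(\cA)$, by an ideal of square zero (Corollary \ref{cor:range}).

The other two parts of the construction of \cite{MV} have converses as well. Every Poisson module embeds in a module which comes from a deformation (Theorem \ref{thm:modules}). Hamiltonian derivations of an algebra $\cB$ which is projective over $\cP$ are restrictions of limits of Heisenberg derivations, and all their commutation relations hold before the limit is taken (Theorem \ref{thm:algebras}). For non-projective $\cB$ this is false, even when all the axioms of a Poisson module hold (Proposition \ref{prop:counter}).

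The proof of \eqref{eq:main} starts by writing $\cP$ as a quotient $\Sym\fg/I$, where $\fg$ is the Lie algebra underlying $\cP$, as in Shestakov's work \cite{Sh}. The Gutt product \cite{Gu} quantises $\Sym\fg$, but in general it does not descend to Poisson quotients; compare \cite{CGR}. So instead of setting the elements of $I$ equal to zero, we make them divisible by $\nu$. The danger is that nonzero elements of $\cP$ become divisible by $\nu$ too. We exclude this by writing the Campbell--Hausdorff series as a sum of two conjugates, an idea from the Kashiwara--Vergne method \cite{KV,R}. This gives an algebra in which $\cP$ is central. We then construct an endomorphism whose fixed ring is exactly $\cP$, and use it to remove the other central elements.

For the algebra \eqref{eq:mathieu}, the mechanism can be seen with finite matrices. Let $\cE=\End V$, where $V$ is a nontrivial irreducible representation of $\fl$, and let $\cE'\subset\cE\otimes\cE$ be the image of $U(\fl)$. Put $L=\bbC+\nu\cE[[\nu]]$ and $L'=\bbC+\nu\cE'[[\nu]]$. Then
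\begin{equation}\label{eq:triangular}
  \begin{pmatrix}L'&L\otimes\cE\\0&L\end{pmatrix}
\end{equation}
is a deformation of a finite-dimensional algebra whose center is the Poisson algebra \eqref{eq:mathieu} (see Section \ref{sec:mathieu}).

Section \ref{sec:main} contains the proof of the main result, Section \ref{sec:examples} gives examples and consequences, and Section \ref{sec:ham} deals with modules and derivations.

Finally, we point out what is not claimed. The algebra $\cA$ of Theorem \ref{thm:main} is large; in particular, it is not finite over its center. In Theorem \ref{thm:algebras} we deform an algebra which contains $\cB$, rather than $\cB$ itself. The example \eqref{eq:mathieu} shows that such an enlargement cannot be avoided.

\section{Deformations from Poisson algebras}\label{sec:main}

Throughout, $\bbK$ is a field of characteristic zero, and unadorned tensor products are taken over $\bbK$. Associative algebras are unital and nonzero, and Poisson algebras are commutative. Vector spaces may have any dimension.

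\subsection{The Poisson algebras of a deformation}\label{sec:recall}

We use the notation of \cite[Section 2]{MV}. A \emph{deformation} of an algebra $\cA$ is an associative $\bbK[[\nu]]$-bilinear product $\star$ on $\cA[[\nu]]$ which reduces to the product of $\cA$ modulo $\nu$. Its commutator is written $[\cdot\,,\cdot]_\star$. The subalgebra $\cH_\nu=Z(\cA)+\nu\cA[[\nu]]$ is closed under $\nu^{-1}[\cdot\,,\cdot]_\star$, and
\[
  \Pi(\cA)=\cH_\nu/\nu\cH_\nu\simeq Z(\cA)\times(\cA/Z(\cA))
\]
is a Poisson algebra. The second factor is a Poisson ideal of square zero. The quotient by it is the \emph{reduced Poisson algebra} $Z(\cA)$, whose bracket is given by \eqref{eq:limit}. For $H=H_0+\nu H_1+\cdots\in\cH_\nu$, the \emph{Heisenberg derivation} $\nu^{-1}[H,\cdot]_\star$ reduces modulo $\nu$ to a derivation $\partial_\bH$ of $\cA$, which depends only on $\bH=(H_0,\overline{H_1})$. These \emph{Hamiltonian derivations}, together with multiplication by $H_0$, make $\cA$ a Poisson module over $\Pi(\cA)$.

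Our deformations will be obtained by completion.

\begin{remark}\label{rem:completion}
Let $\cA_\nu$ be a $\bbK[\nu]$-algebra without $\nu$-torsion, let $\widehat\cA_\nu$ be its $\nu$-adic completion and let $\cA=\cA_\nu/\nu\cA_\nu$. For any linear section $s:\cA\to\cA_\nu$, the map $\sum\nu^ia_i\mapsto\sum\nu^is(a_i)$ is a bijection $\cA[[\nu]]\to\widehat\cA_\nu$, because multiplication by $\nu^i$ identifies $\cA$ with $\nu^i\cA_\nu/\nu^{i+1}\cA_\nu$. Transporting the product gives a deformation of $\cA$.
\end{remark}

\subsection{The Gutt product and invariant filtrations}

Let $\fg$ be a Lie algebra and let $S=\Sym\fg$, with its Lie--Poisson bracket. We fix a subspace $\fc$ of the center of $\fg$; its only role will be to take care of the unit of $\cP$. For $x\in\fg$ we write $h_x=\{x,\cdot\}$. For $\lambda\in\fc^\perp\subset\fg^*$ we denote by $D_\lambda$ the derivation of $S$ which extends $\lambda$. Evaluation on $\fg$ shows that
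\begin{equation}\label{eq:Dh}
  D_\lambda h_x-h_xD_\lambda=D_{\lambda\circ\ad_x}\;,\qquad\lambda\circ\ad_x\in\fc^\perp\;.
\end{equation}

By the Poincar\'e--Birkhoff--Witt theorem, symmetrisation identifies $S[\nu]$ with the quotient of $T(\fg)[\nu]$ by the relations $x\otimes y-y\otimes x=\nu[x,y]$. The resulting product on $S[\nu]$ is the \emph{Gutt product} \cite{Gu}. For $F,G\in S$ we write it as a finite sum
\[
  F\star G=\sum_{j\geqslant0}\nu^j(F,G)_j\;,\qquad(F,G)_0=FG\;.
\]
Since symmetrisation commutes with the adjoint action,
\begin{equation}\label{eq:inner}
  [x,F]_\star=\nu\,h_xF\qquad(x\in\fg,\ F\in S)\;.
\end{equation}

Any finite set of elements of $S$ consists of polynomials, with coefficients in $\Sym\fc$, in some elements $x_1,\dots,x_d$ of $\fg$ which are linearly independent modulo $\fc$. We call these \emph{coordinates} for the set. We then choose $\lambda_i\in\fc^\perp$ with $\lambda_i(x_j)=\delta_{ij}$, and write $D_i=D_{\lambda_i}$ and $D^\alpha=D_1^{\alpha_1}\cdots D_d^{\alpha_d}$. The operations $\star$, $h_x$ and $D_i$ are all linear over $\Sym\fc$.

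\begin{defn}
A decreasing sequence $(I_n)_{n\in\bbZ}$ of ideals of $S$ is an \emph{invariant filtration} if $I_0=S\neq I_1$ and
\[
  I_mI_n\subset I_{m+n}\;,\qquad h_xI_n\subset I_n\;,\qquad D_\lambda I_n\subset I_{n-1}
\]
for all $m,n\in\bbZ$, $x\in\fg$ and $\lambda\in\fc^\perp$.
\end{defn}

\begin{example}\label{ex:powers}
Let $I$ be a proper Poisson ideal of $S$. Its powers $I^n$ form an invariant filtration. So do its \emph{differential powers}, familiar from the Zariski--Nagata theorem:
\[
  I_n=\{F\in S\mid D_{\lambda_1}\cdots D_{\lambda_r}F\in I\text{ for all }0\leqslant r<n\text{ and }\lambda_1,\dots,\lambda_r\in\fc^\perp\}\;.
\]
Here $I_1=I$, and for $n\geqslant0$,
\begin{equation}\label{eq:recursion}
  F\in I_{n+1}\iff F\in I\ \text{ and }\ D_\lambda F\in I_n\text{ for all }\lambda\in\fc^\perp\;.
\end{equation}
The first inclusion in the definition follows from the Leibniz rule and the third one is clear. The second one follows by induction on $n$ from \eqref{eq:Dh} and \eqref{eq:recursion}.
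\end{example}

The next lemma is the elementary, formal part of the Kashiwara--Vergne method \cite{KV,R}. We include a proof because we need a particular normalisation.

\begin{lemma}\label{lem:KV}
There are Lie series $a(X,Y)$ and $b(X,Y)$ with rational coefficients such that $a(0,Y)=b(0,Y)=0$ and
\[
  \log(e^Xe^Y)=e^{\ad a}X+e^{\ad b}Y\;.
\]
\end{lemma}
\begin{proof}
For $a=0$ and $b=X/2$ the equality holds in degrees at most $2$. Suppose that it holds in degrees at most $n$, where $n\geqslant2$. The error in degree $n+1$ is a Lie polynomial, so it has the form $[a',X]+[b',Y]$, where $a'$ and $b'$ are homogeneous Lie polynomials of degree $n$. Replacing $a,b$ by $a+a',b+b'$ removes this error and does not affect lower degrees. As $n\geqslant2$, both $a'$ and $b'$ vanish for $X=0$. The lemma follows by induction.
\end{proof}

We use it to show that each power of $\nu$ in the Gutt product costs at most one step of the filtration.

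\begin{prop}\label{prop:estimate}
For any invariant filtration and all $m,n\in\bbZ$,
\begin{enumerate}
\item $(I_m,I_n)_j\subset I_{m+n-j}$ for $j\geqslant0$;
\item $(S,I_n)_j\subset I_{n-j+1}$ for $j\geqslant1$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $F,G\in S$ and choose coordinates for them. Put $X=\sum s_ix_i$ and $Y=\sum t_ix_i$, where the $s_i,t_i$ are formal scalar variables. We compute in $S[\nu][[s,t]]$. The powers of a linear element are the same for the Gutt product and for the commutative product, so its exponential is unambiguous.

The $\star$-commutator on $\fg$ is $\nu$ times the Lie bracket. Lemma \ref{lem:KV} therefore gives
\[
  e^X\star e^Y=\exp\big(e^{\ad a}X+e^{\ad b}Y\big)\;,\qquad a=a(\nu X,\nu Y)\;,\quad b=b(\nu X,\nu Y)\;.
\]
Now $e^{h_a}$ and $e^{h_b}$ are continuous automorphisms of the commutative algebra $S[\nu][[s,t]]$, which extend $e^{\ad a}$ and $e^{\ad b}$. Hence
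\begin{equation}\label{eq:twist}
  e^X\star e^Y=\big(e^{h_a}e^X\big)\big(e^{h_b}e^Y\big)\;.
\end{equation}
Expand
\[
  e^{h_a}\otimes e^{h_b}=\sum_{\alpha,\beta}\nu^{|\alpha|+|\beta|}s^\alpha t^\beta\,T_{\alpha\beta}\;.
\]
Each $T_{\alpha\beta}$ is a finite linear combination of operators $T'\otimes T''$, where $T'$ and $T''$ are (possibly empty) products of operators $h_x$. In particular, $T'$ and $T''$ preserve every $I_n$. Since $a$ and $b$ vanish for $s=0$, we have $T_{0\beta}=0$ for $\beta\neq0$.

Substitute this expansion in \eqref{eq:twist} and use $s^\alpha e^X=D^\alpha e^X$ and $t^\beta e^Y=D^\beta e^Y$. Comparing coefficients in $s$ and $t$ gives
\begin{equation}\label{eq:formula}
  (F,G)_j=\sum_{|\alpha|+|\beta|=j}\mathrm{mult}\circ T_{\alpha\beta}\big(D^\alpha F\otimes D^\beta G\big)\;,
\end{equation}
first for monomials in the $x_i$, and then for $F$ and $G$ by linearity over $\Sym\fc$. Here $\mathrm{mult}$ is the commutative product.

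If $F\in I_m$ and $G\in I_n$, each term of \eqref{eq:formula} lies in $I_{m-|\alpha|}I_{n-|\beta|}\subset I_{m+n-j}$. This proves (1). For $j\geqslant1$, only terms with $|\beta|\leqslant j-1$ occur. For arbitrary $F$ they lie in the ideal $I_{n-j+1}$, which proves (2).
\end{proof}

\subsection{The deformed Rees algebra}

Given an invariant filtration, consider
\[
  \cR_\nu=\bigoplus_{n\in\bbZ}\nu^{-n}I_n\ \subset\ S[\nu,\nu^{-1}]\;.
\]
It contains $S[\nu]$, and $\nu\cR_\nu=\bigoplus_n\nu^{-n}I_{n+1}$. As a vector space, therefore,
\begin{equation}\label{eq:R}
  \cR:=\cR_\nu/\nu\cR_\nu=\bigoplus_{n\geqslant0}I_n/I_{n+1}\;.
\end{equation}

\begin{prop}\label{prop:rees}
$\cR_\nu$ is closed under $\star$. For the induced product on $\cR$:
\begin{enumerate}
\item the summand $S/I_1$ is a central subalgebra, and it acts on each $I_n/I_{n+1}$ by ordinary multiplication;
\item the partial sums of \eqref{eq:R} form an increasing algebra filtration, whose associated graded algebra is the commutative algebra $\bigoplus_nI_n/I_{n+1}$.
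\end{enumerate}
\end{prop}
\begin{proof}
For $F\in I_m$ and $G\in I_n$ we have
\[
  \nu^{-m}F\star\nu^{-n}G=\sum_j\nu^{-(m+n-j)}(F,G)_j\;.
\]
By Proposition \ref{prop:estimate}(1), this lies in $\cR_\nu$. The same formula proves (2). When $m=0$, the terms with $j\geqslant1$ lie in $\nu\cR_\nu$ by Proposition \ref{prop:estimate}(2), so $S/I_1$ acts from the left by ordinary multiplication. Finally, \eqref{eq:inner} shows that $[\fg,\cR_\nu]_\star\subset\nu\cR_\nu$. Since $\fg$ generates $S/I_1$, this subalgebra is central.
\end{proof}

\subsection{Prescribing the center}\label{sec:center}

Let $\cP$ now be any Poisson algebra. We take for $\fg$ a copy of the Lie algebra $(\cP,\{\cdot\,,\cdot\})$, write $\ul f\in\fg$ for the copy of $f\in\cP$, and put $\fc=\bbK\ul1$. The assignment $\ul f\mapsto f$ extends to a surjective Poisson morphism $\mu:S\to\cP$. We form $\cR_\nu$ and $\cR$ with the differential powers of $I=\ker\mu$. By Proposition \ref{prop:rees}, $\cP=S/I$ is a central subalgebra of $\cR$.

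Let $U=U(\fg/\fc)[\zeta]$, where $\zeta$ is a central variable, and let $\eta:U\to\bbK$ be the augmentation which kills $\fg/\fc$ and $\zeta$. Denote by $\bar x$ the class of $x\in\fg$ in $\fg/\fc$. The elements $x\otimes1+\nu\otimes\bar x$ satisfy the relations which define the Gutt product. So there is a morphism of $\bbK[\nu]$-algebras
\[
  \Delta:(S[\nu],\star)\to(S[\nu],\star)\otimes U\;,\qquad\Delta(x)=x\otimes1+\nu\otimes\bar x\;.
\]

\begin{lemma}\label{lem:fixed}
$\Delta$ extends to a morphism $\cR_\nu\to\cR_\nu\otimes U$ with $(1\otimes\eta)\Delta=\mathrm{id}$. For the induced morphism $\cR\to\cR\otimes U$, one has $\Delta(r)=r\otimes1$ if and only if $r\in\cP$.
\end{lemma}
\begin{proof}
Choose coordinates, and let $u_\alpha\in U$ be the symmetrisation of $\bar x^\alpha$. The $u_\alpha$ are linearly independent. Comparing coefficients in $\Delta(e^X)=e^X\otimes e^{\nu\bar X}$, and using linearity over $\Sym\fc$, we obtain
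\begin{equation}\label{eq:taylor}
  \Delta(\nu^{-n}F)=\sum_\alpha\frac1{\alpha!}\,\nu^{-(n-|\alpha|)}D^\alpha F\otimes u_\alpha\;.
\end{equation}
For $F\in I_n$ the right hand side lies in $\cR_\nu\otimes U$, which proves the first statement. Taking $n=0$ shows that $\Delta(r)=r\otimes1$ for $r\in\cP$.

Conversely, let $r$ be the class of a finite sum $\sum_{n\geqslant0}\nu^{-n}F_n$ with $F_n\in I_n$, and suppose that $\Delta(r)=r\otimes1$. Use common coordinates for the $F_n$. The coefficient of $\bar x_i$ in $\Delta(r)$ vanishes. By \eqref{eq:taylor}, its component in $I_{n-1}/I_n$ is the class of $D_iF_n$. So for every $n\geqslant1$ and $\lambda\in\fc^\perp$,
\[
  D_\lambda F_n=\sum_i\lambda(x_i)D_iF_n\in I_n\;.
\]
Since also $F_n\in I$, \eqref{eq:recursion} gives $F_n\in I_{n+1}$. Hence $r$ is the class of $F_0$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
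Let $\cP$ be a Poisson algebra over $\bbK$. There are an algebra $\cA$ and a deformation $(\cA[[\nu]],\star)$, with the same unit as $\cA$, such that:
\begin{enumerate}
\item $Z(\cA)=\cP$ as an associative algebra;
\item $[f,g]_\star=\nu\{f,g\}$ for all $f,g\in\cP$, so that the reduced Poisson algebra is $\cP$;
\item there is a $\cP$-linear projection $\epsilon:\cA\to\cP$ whose coefficientwise extension satisfies $\epsilon[f,a]_\star=\nu\{f,\epsilon(a)\}$ for all $f\in\cP$ and $a\in\cA$;
\item if $\cP$ is a domain, then so is $\cA$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\cC_\nu=\cR_\nu\otimes U\otimes U\otimes\cdots$ be the union of the algebras $\cR_\nu\otimes U^{\otimes N}$. It has the endomorphism
\[
  \sigma(r\otimes u_1\otimes u_2\otimes\cdots)=\Delta(r)\otimes u_1\otimes u_2\otimes\cdots\;,
\]
which moves every $u_i$ one place to the right. Let $\cA_\nu=\bigoplus_{i\geqslant0}\cC_\nu\theta^i$ be the skew polynomial algebra in which $\theta c=\sigma(c)\theta$. It has no $\nu$-torsion. We put
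\[
  \cA=\cA_\nu/\nu\cA_\nu=\bigoplus_{i\geqslant0}\cC\theta^i\;,\qquad\cC=\cR\otimes U\otimes U\otimes\cdots\;.
\]

(1) We first determine the fixed ring of $\sigma$ on $\cC$. Let $\tau:\cC\to\cC$ apply $\eta$ to the first factor $U$ and move the later ones one place to the left. Then $\tau\sigma=\mathrm{id}$. If $\sigma(c)=c$, it follows that $c=\tau(c)$, so that $c=\tau^N(c)\in\cR$ for large $N$. By Lemma \ref{lem:fixed}, the fixed ring is exactly $\cP$. As $\cP$ is central in $\cC$, it is central in $\cA$.

Conversely, let $\sum c_i\theta^i$ be central. Commuting it with $\theta$ gives $\sigma(c_i)=c_i$, so $c_i\in\cP$ for all $i$. Let $\zeta_j$ be the copy of $\zeta$ in the $j$-th factor $U$. Commuting with $\zeta_1$ gives $c_i\otimes(\zeta_{i+1}-\zeta_1)=0$. Hence $c_i=0$ for $i\geqslant1$.

(2) and (3). Extend $\mu$ linearly over $\bbK[\nu,\nu^{-1}]$. It kills $\nu^{-n}I_n$ for $n\geqslant1$, so it maps $\cR_\nu$ to $\cP[\nu]$. Define $\epsilon_\nu:\cA_\nu\to\cP[\nu]$ by applying $\mu\otimes\eta\otimes\eta\otimes\cdots$ to the coefficient of $\theta^0$. Since $\mu$ is a Poisson morphism, \eqref{eq:inner} gives
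\begin{equation}\label{eq:eps}
  \epsilon_\nu(\ul f)=f\;,\qquad\epsilon_\nu[\ul f,a]=\nu\{f,\epsilon_\nu(a)\}\qquad(f\in\cP,\ a\in\cA_\nu)\;.
\end{equation}
Let $\epsilon:\cA\to\cP$ be the reduction of $\epsilon_\nu$. On $\cR$ it is the projection onto the first summand of \eqref{eq:R}, so it is $\cP$-linear by Proposition \ref{prop:rees}(1).

We have $\cA=\cP\oplus\ker\epsilon$ and $\cA_\nu=\fg[\nu]\oplus\ker\epsilon_\nu$. So we can choose a section $s:\cA\to\cA_\nu$ with $s(f)=\ul f$ for $f\in\cP$ and $s(\ker\epsilon)\subset\ker\epsilon_\nu$. By Remark \ref{rem:completion} it defines a deformation of $\cA$, on which $\epsilon_\nu$ becomes the coefficientwise extension of $\epsilon$. Now (2) is the relation $[\ul f,\ul g]_\star=\nu\,\ul{\{f,g\}}$ of the Gutt product, and (3) is \eqref{eq:eps}. The element $\ul1-1$ lies in every $I_n$, so it vanishes in $\widehat\cA_\nu$. Hence $1\in\cA$ is the unit of the deformation.

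(4) Consider the morphism of commutative algebras $S\to\cP\otimes\Sym(\fg/\fc)$ which sends $x\in\fg$ to $\mu(x)\otimes1+1\otimes\bar x$. By Taylor's formula, $I_n$ is the inverse image of $\cP\otimes\Sym^{\geqslant n}(\fg/\fc)$. So $\bigoplus_nI_n/I_{n+1}$ embeds in a polynomial algebra over $\cP$, and it is a domain when $\cP$ is. By Proposition \ref{prop:rees}(2) and the Poincar\'e--Birkhoff--Witt theorem, $\cC$ then has an increasing filtration whose associated graded algebra is a domain. Thus $\cC$ is a domain. Since $\sigma$ is injective, $\cA$ is a domain too.
\end{proof}

\subsection{Functoriality}

The only choice in this construction is the section $s$. A morphism of Poisson algebras $\cP\to\cP'$ induces a Lie morphism $\phi:\fg\to\fg'$ with $\phi(\fc)=\fc'$. Its extension $\phi:S\to S'$ maps $I$ into $I'$ and satisfies $D_\lambda\phi=\phi D_{\lambda\circ\phi}$, so it maps $I_n$ into $I'_n$. It also commutes with $\star$ and $\Delta$. Therefore $\cA$ and $\widehat\cA_\nu$ are functors of $\cP$, and the map $f\mapsto\ul f$ is natural. In particular, every group of Poisson automorphisms of $\cP$ acts on the deformation.

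\section{Examples and applications}\label{sec:examples}

\subsection{The range of the two constructions}

The algebras $Z(\cA)$ and $\Pi(\cA)$ differ only by an ideal of square zero, but they range over different classes.

\begin{cor}\label{cor:range}
Let $\cP$ be a commutative algebra with a bilinear bracket.
\begin{enumerate}
\item $\cP$ is the reduced Poisson algebra of some deformation if and only if it is a Poisson algebra.
\item $\cP\simeq\Pi(\cA)$ for some deformation if and only if it is a quantisable Poisson algebra.
\item Every Poisson algebra is the quotient of a quantisable Poisson algebra by a Poisson ideal of square zero, and the quotient map has a section which is a morphism of Lie algebras.
\end{enumerate}
\end{cor}
\begin{proof}
(1) combines Section \ref{sec:recall} with Theorem \ref{thm:main}. For (2), observe that $\cH_\nu$ is $\nu$-adically complete and has no $\nu$-torsion. By Remark \ref{rem:completion} it is a deformation of $\Pi(\cA)$, and it induces the bracket of $\Pi(\cA)$ by definition. Conversely, $\Pi(\cA)=\cA$ when $\cA$ is commutative. For (3), take the map $\Pi(\cA)\to Z(\cA)=\cP$, with $\cA$ as in Theorem \ref{thm:main}. By part (2) of that theorem, $f\mapsto(f,\overline0)$ is a Lie morphism.
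\end{proof}

\subsection{Noetherian algebras}

If one only asks that $\cP$ be contained in the center, smaller algebras are often available. Suppose that $\cP=\Sym\fg/I$, where $\fg$ is finite-dimensional and $I$ is a Poisson ideal. This covers every closed Poisson subscheme of $\fg^*$, reduced or not, and every finite-dimensional Poisson algebra. Apply Proposition \ref{prop:rees} to the ordinary powers of $I$, with $\fc=0$. The commutative algebra $\bigoplus_nI^n/I^{n+1}$ is finitely generated, so $\cR$ is finitely generated and Noetherian. It contains $\cP$ in its center. The completion of $\cR_\nu$ is a deformation of $\cR$, and it induces the given bracket on $\cP$ because the Gutt product satisfies \eqref{eq:limit}.

\subsection{Mathieu's algebras}\label{sec:mathieu}

Let $\bbK=\bbC$ and let $\cP$ be as in \eqref{eq:mathieu}. We recall why $\cP$ is not quantisable \cite{M}. Simple Lie algebras are rigid, so a quantisation would give an associative algebra over the algebraic closure of $\bbC((\nu))$ whose Lie algebra modulo scalars is simple, of the same type as $\fl$. Such an algebra has zero radical and one-dimensional center. It is therefore a matrix algebra, and $\fl$ is of type $A$.

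We show that \eqref{eq:triangular} nevertheless realises $\cP$. Identify $\fl$ with its image in $\cE$. Both $L'$ and $L=L\otimes1$ are subalgebras of $L\otimes\cE$, so \eqref{eq:triangular} is an algebra. It is free of finite rank over $\bbC[[\nu]]$. Let $\cA$ be its reduction modulo $\nu$. The algebras
\[
  L/\nu L=\bbC\oplus\nu(\cE/\bbC)\;,\qquad L'/\nu L'=\bbC\oplus\nu(\cE'/\bbC)
\]
are commutative, and their second summands have square zero. Hence $Z(\cA)$ consists of the diagonal matrices whose two entries have the same image in $(L/\nu L)\otimes\cE$. These are the classes of
\[
  \diag(\gamma+\nu u,\gamma+\nu X)\;,\qquad\gamma\in\bbC\;,\quad u=X\otimes1+1\otimes Y\in\cE'\;,\quad X,Y\in\cE\;.
\]

The elements of $\cE'$ are symmetric tensors, so $Y-X$ is a scalar. They also commute with $\sum_ix_i\otimes x^i$, where $(x_i)$ and $(x^i)$ are dual bases of $\fl$ for the Killing form. Thus
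\[
  \sum_i[X,x_i]\otimes x^i+\sum_ix_i\otimes[Y,x^i]=0\;.
\]
Reducing the first factor modulo $\fl$ gives $[X,\fl]\subset\fl$. All derivations of $\fl$ are inner and $V$ is irreducible, so $X\in\fl+\bbC$.

It follows that $Z(\cA)=\bbC\oplus\fl$, where $x\in\fl$ is the class of
\[
  \hat x=\nu\diag(x\otimes1+1\otimes x,\;x)\;.
\]
These lifts satisfy $[\hat x,\hat y]=\nu\widehat{[x,y]}$, so the reduced Poisson algebra is $\cP$.

\section{Poisson modules and Hamiltonian derivations}\label{sec:ham}

\subsection{Hamiltonian actions}

In \cite{MV} the Hamiltonians belong to a Lie algebra which maps onto the center, rather than to the center itself. The following definition allows for this.

\begin{defn}
Let $\cP$ be a Poisson algebra, and let $\fh$ be a Lie algebra with a Lie morphism $\fh\to\cP$, written $\bH\mapsto H_0$. A \emph{Hamiltonian action} of $\fh$ on a $\cP$-module $E$ is a representation $\bH\mapsto\partial_\bH$ of $\fh$ on $E$ such that
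\begin{equation}\label{eq:action}
  \partial_\bH(fe)=\{H_0,f\}e+f\,\partial_\bH e\qquad(f\in\cP,\ e\in E)\;.
\end{equation}
A \emph{realisation} of the action consists of a deformation $(\cA'[[\nu]],\star)$ with reduced Poisson algebra $Z(\cA')=\cP$, an injective $\cP$-linear map $\iota:E\to\cA'$, and a linear map $\fh\to\cA'$, $\bH\mapsto H_1$, such that the elements $\widehat\bH=H_0+\nu H_1$ satisfy
\begin{equation}\label{eq:real}
  [\widehat\bH,\widehat\bK]_\star=\nu\,\widehat{[\bH,\bK]}\;,\qquad[\widehat\bH,\iota(e)]_\star=\nu\,\iota(\partial_\bH e)\;.
\end{equation}
\end{defn}

In a realisation, $\bH\mapsto(H_0,\overline{H_1})$ is a Lie morphism $\fh\to\Pi(\cA')$, and the given action is the restriction of the action of $\Pi(\cA')$ on $\cA'$. The relations \eqref{eq:real} say more than this, since they hold to all orders in $\nu$.

\begin{example}
A Poisson module over $\cP$ carries a Hamiltonian action of $\fh=\cP$. The structure of \cite{MV} on an algebra $\cB$, and more generally a hybrid algebra in the sense of \cite{LRS}, gives a Hamiltonian action of $\fh=Z(\cB)\times(\cB/Z(\cB))$ on $E=\cB$. For a Poisson fibred algebra \cite{RVW} or a Poisson order \cite{BG} $\cB$ over $\cP$, one takes for $\fh$ the Lie algebra of all pairs $(f,\delta)$, where $f\in\cP$ and $\delta$ is a derivation of $\cB$ which extends $\{f,\cdot\}$. No assumption on the curvature is needed.
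\end{example}

In the next two subsections, $\cA$, $\star$ and $\epsilon$ are those of Theorem \ref{thm:main}.

\subsection{Realising modules}

\begin{thm}\label{thm:modules}
Every Hamiltonian action has a realisation. In particular, this holds for every Poisson module over every Poisson algebra.
\end{thm}
\begin{proof}
We may assume that $E\neq0$. Let $\End E$ and $\Hom(\cA,E)$ denote the spaces of $\bbK$-linear maps, and put
\[
  \cA'=\begin{pmatrix}\cA\otimes\End E&\Hom(\cA,E)\\0&\cA\end{pmatrix}\;.
\]
We deform the diagonal blocks by means of $\star$. The elements $\phi$ of $\Hom(\cA,E)[[\nu]]$ are the $\bbK[[\nu]]$-linear maps $\cA[[\nu]]\to E[[\nu]]$. They form a bimodule over the deformed diagonal blocks, with
\[
  \big((a\otimes T)\star\phi\star a'\big)(c)=T\phi(a'\star c\star a)\;.
\]
This defines the product of $\cA'$, by setting $\nu=0$, as well as a deformation of it.

A central element of $\cA'$ is diagonal, with entries $f$ and $g$ in the centers of the two blocks. Both centers are equal to $\cP$. The condition $f\phi=\phi g$ gives $\phi(f)=\phi(g)$ for all $\phi$, so $f=g$. Conversely, $\diag(f,f)$ is central. Hence $Z(\cA')=\cP$, and Theorem \ref{thm:main}(2) still holds in $\cA'[[\nu]]$.

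Let $H_1=\diag(1\otimes\partial_\bH,0)$. It $\star$-commutes with $\cP$, so
\[
  [\widehat\bH,\widehat\bK]_\star=\nu\{H_0,K_0\}+\nu^2[H_1,K_1]=\nu\,\widehat{[\bH,\bK]}\;.
\]
Define $\iota(e)\in\Hom(\cA,E)$ by $\iota(e)(c)=\epsilon(c)e$. Then $\iota$ is injective, because $\iota(e)(1)=e$, and it is $\cP$-linear, because $\epsilon$ is. By Theorem \ref{thm:main}(3) and \eqref{eq:action},
\begin{align*}
  [\widehat\bH,\iota(e)]_\star(c)&=\epsilon(c\star H_0-H_0\star c)\,e+\nu\,\partial_\bH(\epsilon(c)e)\\
  &=-\nu\{H_0,\epsilon(c)\}e+\nu\,\partial_\bH(\epsilon(c)e)=\nu\,\epsilon(c)\,\partial_\bH e\;,
\end{align*}
which is the second relation in \eqref{eq:real}.
\end{proof}

\subsection{Realising derivations}

For a nonabelian Hamiltonian system, $E$ is an algebra and we want $\iota$ to preserve its product.

\begin{thm}\label{thm:algebras}
Let $\cB$ be an algebra which contains the Poisson algebra $\cP$ as a central subalgebra, and which is projective as a $\cP$-module. Every Hamiltonian action on $\cB$ by derivations has a realisation in which $\iota:\cB\to\cA'$ is a unital morphism of algebras.
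\end{thm}
\begin{proof}
The first two steps use standard devices, Eilenberg's swindle and the tensor identity for enveloping algebras, to put the action in a normal form.

\smallskip\noindent\underline{Step 1}\quad Some nonzero direct sum $Q$ of copies of $\cB$ is a free $\cP$-module.

Let $J$ be the ideal of $\cP$ which consists of all $\phi(1)$, with $\phi\in\Hom_\cP(\cB,\cP)$. It contains every value $\phi(b)$, as one sees by composing $\phi$ with multiplication by $b$. By the dual basis lemma, we can write $1=\sum_{i=1}^r\phi_i(1)b_i$. Applying any $\phi$ to this equality shows that $J$ is finitely generated and that $J=J^2$. So $J$ is generated by an idempotent $p$. The same equality shows that $1-p$ annihilates $1$, so $J=\cP$. Hence $\cB=\cP\oplus\cB'$ with $\cB'$ projective.

For a sufficiently large infinite set $\Sigma$, the module $\cB'^{(\Sigma)}$ is a direct summand of $\cP^{(\Sigma)}$. Eilenberg's swindle then gives $\cB^{(\Sigma)}=\cP^{(\Sigma)}\oplus\cB'^{(\Sigma)}\simeq\cP^{(\Sigma)}$.

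\smallskip\noindent\underline{Step 2}\quad We write the action in terms of constant matrices.

Let $\cB$ and $\fh$ act componentwise on $Q$, and let $V\subset Q$ be the $\bbK$-span of a $\cP$-basis. On $N=U(\fh)\otimes Q$ we let $\cB$ act through the second factor, which it does faithfully, and we let $\fh$ act by
\[
  \nabla_\bH(u\otimes q)=\bH u\otimes q+u\otimes\partial_\bH q\;.
\]
As operators on $N$, we have $[\nabla_\bH,b]=\partial_\bH b$ for $b\in\cB$.

Let $W=U(\fh)\otimes V$, and let $\rho$ be the representation of $\fh$ on $W$ by left multiplication. Extend $\nabla$ to $U(\fh)$ and define
\[
  \Phi:\cP\otimes W\to N\;,\qquad\Phi(f\otimes u\otimes v)=f\,\nabla_u(1\otimes v)\;.
\]
This map is $\cP$-linear. It is bijective, because $\Phi(f\otimes u\otimes v)$ equals $u\otimes fv$ up to terms of lower degree in $U(\fh)$. By \eqref{eq:action},
\[
  \Phi^{-1}\nabla_\bH\Phi=\{H_0,\cdot\}\otimes1+1\otimes\rho(\bH)\;.
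\]
Fix a basis of $W$. Through $\Phi$, each $b\in\cB$ is represented by a column-finite matrix $\iota(b)=(b_{ij})$ with entries in $\cP$. The map $\iota$ is an injective unital morphism of $\cP$-algebras, and the relation $[\nabla_\bH,b]=\partial_\bH b$ becomes
\begin{equation}\label{eq:normal}
  \iota(\partial_\bH b)=\big(\{H_0,b_{ij}\}\big)+[\rho(\bH),\iota(b)]\;.
\end{equation}
Here the matrix $\rho(\bH)$ has its entries in $\bbK$.

\smallskip\noindent\underline{Step 3}\quad We deform the entries.

Let $\cA'$ be the algebra of column-finite matrices over $\cA$, indexed by the basis of $W$. The formula $(a\star a')_{ik}=\sum_ja_{ij}\star a'_{jk}$ defines a deformation of $\cA'$. Commuting with the matrix units shows that $Z(\cA')=Z(\cA)=\cP$. Put $H_1=\rho(\bH)$. Multiplication by matrices with entries in $\bbK$ is not deformed. So the first relation in \eqref{eq:real} follows from Theorem \ref{thm:main}(2), and the second one follows from Theorem \ref{thm:main}(2) and \eqref{eq:normal}.
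\end{proof}

Taking $\fh$ abelian gives a converse to the limiting procedure of \cite[Section 5]{MV}.

\begin{cor}
Let $\cB$ be as in Theorem \ref{thm:algebras}. Let $(f_i)$ be a family of elements of $\cP$ in involution, and let $(\partial_i)$ be commuting derivations of $\cB$ such that $\partial_i$ extends $\{f_i,\cdot\}$. Then $\cB$ is a subalgebra of an algebra with center $\cP$, which has a deformation containing pairwise commuting Hamiltonians $\widehat\bH_i=f_i+O(\nu)$ such that
\[
  \partial_ib=\frac1\nu[\widehat\bH_i,b]_\star\qquad\text{for all }b\in\cB\;.
\]
\end{cor}

\begin{remark}
Suppose that $\cP$ is a domain and that $\cB$ is merely torsion-free over it, as happens when $\cB$ is prime. The bracket and the action extend to the localisations at $\cP\setminus\{0\}$, to which Theorem \ref{thm:algebras} applies. So the conclusion holds for $\cB$, except that the center of $\cA'$ is the field of fractions of $\cP$.
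\end{remark}

\subsection{A Hamiltonian action which is not a limit}

Let $\cP=\bbK[x,y,z]$, where $\{x,y\}=z$ and $z$ is a Casimir. Make $\cB_1=\bbK[u,v,z]/(z^2)$ into a $\cP$-algebra by $x\mapsto zu$, $y\mapsto zv$, $z\mapsto z$. Then $\cB=\cP\times\cB_1$ contains $\cP$ diagonally. For $f\in\cP$, let $\partial_f$ act on $\cP$ as $\{f,\cdot\}$, and on $\cB_1$ as
\[
  f_x\frac{\partial}{\partial v}-f_y\frac{\partial}{\partial u}\;,
\]
where $f_x$ and $f_y$ are partial derivatives. The latter derivation sends the image of $g\in\cP$ to the image of $z(f_xg_y-f_yg_x)=\{f,g\}$. Since $\partial/\partial x$ and $\partial/\partial y$ are derivations of the bracket, it follows that $[\partial_f,\partial_g]=\partial_{\{f,g\}}$. Also $\partial_{fg}=f\partial_g+g\partial_f$. Thus $\cB$ is a Poisson module on which $\fh=\cP$ acts by derivations.

\begin{prop}\label{prop:counter}
This action has no realisation in which $\iota$ is a morphism of algebras, even if \eqref{eq:real} is only required modulo $\nu^2$.
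\end{prop}
\begin{proof}
Suppose that it has one, and identify $\cB$ with its image. Let $e=(0,1)\in\cB$, and regard $u$ and $v$ as elements of $e\cB$. Then
\[
  xe=zu\;,\qquad ye=zv\;,\qquad z^2e=0\;,\qquad ze\neq0\;.
\]
We compute modulo $\nu^2$. Since $\partial_xe=\partial_ye=0$ and $\partial_z=0$, the elements $\hat x,\hat y$ commute with $e$, and $\hat z$ commutes with $u$ and $v$. Hence
\begin{align}
  e\star[\hat x\star e,\hat y\star e]_\star\star e&\equiv\nu\,ze\;,\label{eq:c1}\\
  e\star[\hat z\star u,\hat z\star v]_\star\star e&\equiv(e\star\hat z\star\hat z)\star[u,v]_\star\star e\equiv0\;,\label{eq:c2}
\end{align}
where the last step holds because $e\star\hat z\star\hat z$ and $[u,v]_\star$ are both divisible by $\nu$.

On the other hand, $\hat z\star u\equiv\hat x\star e+\nu r$ and $\hat z\star v\equiv\hat y\star e+\nu r'$ for some $r,r'\in\cA'$. So the left hand sides of \eqref{eq:c1} and \eqref{eq:c2} differ by $\nu\,e([r,ye]+[xe,r'])e$. This vanishes, since $x$ and $y$ are central in $\cA'$ and $e$ is idempotent. We conclude that $ze=0$, a contradiction.
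\end{proof}

By Theorem \ref{thm:modules}, the same action does have a realisation as a module. The obstruction therefore lies in the product of $\cB$, and the hypothesis of Theorem \ref{thm:algebras} cannot be omitted.

\end{document}
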